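\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym,amscd}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\uce}{\mathfrak{uce}}
\newcommand{\HC}{\mathrm{HC}_1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
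\newcommand{\qed}{\hfill $\Box$\bigskip}

\title{Central Extensions of Twisted Current Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} We compare the universal central extension of a perfect twisted current algebra $(\fg\ot S)^\Gamma$ with the $\Gamma$-invariants in that of $\fg\ot S$, for finite group actions which need not be free. We reduce the comparison to the stabilizers, compute the extension when these have prime order, and classify the finite groups of automorphisms of $\fg$ for which the two extensions always agree. This answers a question of Neher and Savage.
\end{small}

\section{Introduction}
The universal central extensions of loop algebras were identified with derived affine Kac--Moody algebras in the early 1980s \cite{garland,wilson}. Kassel \cite{kassel} then treated the current algebra $\fg\ot S$ of a finite-dimensional simple Lie algebra $\fg$ and an arbitrary commutative algebra $S$. In characteristic zero, its universal central extension $\uce(\fg\ot S)$ has kernel $\HC(S)=\Omega_S/dS$, the space of K\"ahler differentials modulo exact forms. This theorem has since been extended to nonsimple $\fg$ \cite{NW}, to twisted forms \cite{PPS,sun}, and to gauge algebras \cite{JW,janssens}. In the last two settings, the twisting comes from a free group action or a locally trivial bundle. Among the open problems in their survey of equivariant map algebras, Neher and Savage \cite{NS} ask how $\uce\big((\fg\ot S)^\Gamma\big)$ is related to $\uce(\fg\ot S)$ in general. The goal of this paper is to answer that question for simple $\fg$.

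Let $k$ be an algebraically closed field of characteristic zero, and let $X=\Spec S$ be an affine $k$-scheme of finite type. If a finite group $\Gamma$ acts on the $k$-Lie algebra $\fg\ot S$, the fixed points form a {\em twisted current algebra} $\cL=(\fg\ot S)^\Gamma$ in the sense of \cite{lau}. Diagonal actions give the {\em equivariant map algebras} of \cite{NSS}. When $\cL$ is perfect, there is a unique morphism
$$\uce(\cL)\longrightarrow\uce(\fg\ot S)^\Gamma$$
of central extensions of $\cL$. It has the same kernel and cokernel as the induced map
$$\theta:\ H_2(\cL)\longrightarrow\HC(S)^\Gamma.$$
The free case suggests that $\theta$ should be bijective. We will see that it can fail to be injective and can fail to be surjective, even when $X$ is an affine space and $\Gamma$ acts faithfully on both $X$ and $\fg$.

In Section 2, we describe $\theta$ for every perfect twisted current algebra. It is induced by a morphism between two-term complexes of coherent sheaves on $X/\Gamma$, whose completion at the orbit of a point $x$ depends only on the actions of the stabilizer $\Gamma_x$ on $\fg$ and on the complete local ring at $x$ (Theorem \ref{local}). If $X$ is a variety on which the nonfree points are isolated, then $\ker\theta$ and $\coker\theta$ are direct sums of finite-dimensional local terms.

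Section 3 contains explicit calculations. Suppose that every nontrivial stabilizer has prime order and acts nontrivially on $\fg$. Let $Y\subseteq X/\Gamma$ be the branch locus, and let $\widetilde Y\rightarrow Y$ be the \'etale cover whose fibres are the sets of simple ideals of the Lie algebras $\fg^{\Gamma_x}$. We obtain an exact sequence
$$0\rightarrow E\rightarrow H_2(\cL)\rightarrow\HC(S)^\Gamma\oplus\big(\HC(\widetilde Y)/\HC(Y)\big)\rightarrow 0$$
with no restriction on the dimension or the singularities of $X$ (Theorem \ref{prime}). The summand attached to $Y$ resembles the twisted sectors in the cyclic homology of crossed products \cite{GJ}. The term $E$ is built from exterior squares of conormal modules, and occurs only for triality in type $D_4$. We also compute the local terms for all cyclic groups of inner automorphisms. We do not give a closed formula for an arbitrary stabilizer.

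In Section 4, we determine the finite groups $\Gamma$ acting on $\fg$ for which $\uce\big((\fg\ot A)^\Gamma\big)=\uce(\fg\ot A)^\Gamma$ for every $\Gamma$-algebra $A$ (Theorem \ref{classification}). Apart from the trivial group and the involutions with simple fixed point subalgebra, there are six cases: $\Z/3$ in types $G_2$, $D_4$ and $E_8$, the Klein four-group in types $F_4$ and $E_7$, and the symmetric group $S_3$ in type $E_8$.

The main obstacle is that Galois descent is unavailable at points with nontrivial stabilizer. Moreover, $H_2(\cL)$ has no natural $S^\Gamma$-module structure, so it cannot be studied one orbit at a time. We therefore write it as a quotient of the second Leibniz homology, as in the work of Loday and Pirashvili \cite{LP,pirashvili}, and show that the latter is a finitely generated $S^\Gamma$-module whose completions can be computed from finite-dimensional quotients of $\cL$. These quotients are obtained by evaluation on thickened orbits, where we use the semilinearity of the $\Gamma$-action and the local actions of stabilizers on $\fg$ introduced in \cite{lau}. The remaining calculation uses invariants under a semisimple subalgebra, a method familiar from root graded Lie algebras \cite{ABG}.

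\section{Twisted current algebras and their stabilizers}
We fix an algebraically closed field $k$ of characteristic zero and a finite-dimensional simple $k$-Lie algebra $\fg$ with Killing form $(\ ,\ )$. Unadorned tensor products are over $k$. For a unital commutative $k$-algebra $A$, we write $D(A)$ for the two-term complex $d:A\rightarrow\Omega_A$, and $\HC(A)=\HC(\Spec A)$ for its cokernel. All points of schemes will be closed points.

Let $\fa$ be a $k$-Lie algebra. We define $B(\fa)$ and $T(\fa)$ to be the quotients of $\fa\ot\fa$ by the respective relations
\begin{align}
[x,y]\ot z&=x\ot[y,z],\label{relB}\\
[x,y]\ot z&=x\ot[y,z]-y\ot[x,z].\label{relT}
\end{align}
The class of $x\ot y$ in $B(\fa)$ is denoted by $x\cdot y$. The bracket induces a map $T(\fa)\rightarrow\fa$, whose kernel we call $W(\fa)$. Subtracting (\ref{relT}) for the triple $(y,z,x)$ from (\ref{relT}) for $(x,y,z)$, we see that
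$$d:\ B(\fa)\rightarrow W(\fa),\qquad d(x\cdot y)=x\ot y+y\ot x,$$
is well defined. We denote this two-term complex by $K(\fa)$. Since $T(\fa)/dB(\fa)$ is the quotient of $\Lambda^2\fa$ by the Chevalley--Eilenberg boundaries,
\begin{equation}\label{H2}
H_2(\fa)=W(\fa)/dB(\fa).
\end{equation}
If $\fa$ and $\fa'$ are perfect, the relations kill all mixed tensors, so $K(\fa\oplus\fa')=K(\fa)\oplus K(\fa')$.

\begin{lemma}\label{coherent}
Let $R$ be a commutative $k$-algebra of finite type, and let $\fa$ be a perfect $R$-Lie algebra which is finitely generated as an $R$-module. Let $R$ act on $B(\fa)$ and $T(\fa)$ through the second tensor factor.
\begin{enumerate}
\item[{\rm(i)}] There is an $R$-linear map $\delta:\Omega_R\ot_RB(\fa)\rightarrow W(\fa)$ with $\delta(dr\ot x\cdot y)=rx\ot y-x\ot ry$, and $d(r\beta)=r\,d\beta+\delta(dr\ot\beta)$ for all $r\in R$ and $\beta\in B(\fa)$.
\item[{\rm(ii)}] The $R$-modules $B(\fa)$ and $W(\fa)$ are finitely generated.
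\item[{\rm(iii)}] The completion of $K(\fa)$ at a maximal ideal $\fp\subset R$ is $\varprojlim K(\fa/\fp^n\fa)$.
\end{enumerate}
\end{lemma}
\proof In $B(\fa)$, we have
$$[x,y]\cdot z=-x\cdot[z,y]=[z,x]\cdot y=z\cdot[x,y],\qquad (r[x,y])\cdot z=x\cdot[ry,z]=[x,y]\cdot rz.$$
As $\fa$ is perfect, $x\cdot y$ is therefore symmetric and $R$-bilinear, and $B(\fa)$ is finitely generated.

Put $\delta_r(x,y)=rx\ot y-x\ot ry\in W(\fa)$. Subtracting (\ref{relT}) for $(x,y,rz)$ from (\ref{relT}) for $(rx,y,z)$ gives $\delta_r([x,y],z)=\delta_r(x,[y,z])$. Thus $\delta_r$ factors through $B(\fa)$, and it is clearly $R$-linear in $y$. It follows that
$$\delta_{rs}(x,y)=\delta_r(sx,y)+\delta_s(x,ry)=s\,\delta_r(x,y)+r\,\delta_s(x,y),$$
so $\delta$ exists. The formula for $d(r\beta)$ is obtained by expanding $d(rx\cdot y)$. This proves (i), and shows that $d$ is $\fp$-adically continuous. The image of $\delta$ is finitely generated, and the quotient of $T(\fa)$ by this image is a quotient of $\fa\ot_R\fa$. Hence $T(\fa)$ is finitely generated, which gives (ii).

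The kernel of $T(\fa)\rightarrow T(\fa/\fp^n\fa)$ is spanned by the elements $x\ot ry$ and $rx\ot y$ with $r\in\fp^n$. By (i), it lies between $\fp^nT(\fa)$ and $\fp^{n-1}T(\fa)$. The completion of $T(\fa)$ is thus $\varprojlim T(\fa/\fp^n\fa)$. The same holds for $W$, since completion is exact on finitely generated modules and inverse limits preserve kernels. Finally, $B(\fa/\fp^n\fa)=B(\fa)/\fp^nB(\fa)$.\qed

If $\fs$ is a Lie algebra with an invariant symmetric bilinear form, there is a morphism of complexes $\kappa:K(\fs\ot A)\rightarrow D(A)$ defined by
\begin{equation}\label{kappa}
(x\ot a)\cdot(y\ot b)\mapsto(x,y)\,ab,\qquad(x\ot a)\ot(y\ot b)\mapsto(x,y)\,b\,da.
\end{equation}
Subalgebras $\fs\subseteq\fg$ will always carry the restriction of the Killing form of $\fg$. When $\fs$ is finite-dimensional and simple and the form is nonzero, $\kappa$ is an isomorphism. This is Kassel's theorem in the form given in \cite{LP}. It is also the case $H=1$ of Proposition \ref{admissible} below, whose proof uses only the definitions above. After identifying $B(\fs\ot A)$ with $A$, the inverse of $\kappa$ on $\Omega_A$ is $\delta$.

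Now let $S$ be a commutative $k$-algebra of finite type, let $X=\Spec S$, and let $\Gamma$ be a finite group acting on $\fg\ot S$ by $k$-Lie algebra automorphisms. The centroid of $\fg\ot S$ is $S$, so $\Gamma$ acts on $S$, and $\gamma(sz)=\gamma(s)\gamma(z)$ for $s\in S$ and $z\in\fg\ot S$. (For reduced $S$, this is \cite[Proposition 2.2]{lau}.) The algebra $R=S^\Gamma$ is of finite type, its maximal ideals correspond to the $\Gamma$-orbits in $X$, and $\cL=(\fg\ot S)^\Gamma$ is an $R$-Lie algebra which is finitely generated as an $R$-module.

The $S$-valued Killing form of $\fg\ot S$ and the map $\delta$ are both $\Gamma$-equivariant. Hence so is the isomorphism $K(\fg\ot S)\cong D(S)$, and the inclusion of $\cL$ induces a morphism
$$\Theta:\ K(\cL)\longrightarrow D(S)^\Gamma,$$
which is $R$-linear in each degree. If a finite group $H$ acts on $\fg$ and on an algebra $A$, we write $\Theta(H,A)$ for the corresponding morphism for the diagonal action. It is given by the formulas (\ref{kappa}).

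Let $x\in X$ have maximal ideal $M$ and complete local ring $\widehat S_x$. As in \cite{lau}, the stabilizer $\Gamma_x$ acts on $\fg=(\fg\ot S)/(\fg\ot M)$. We call this the {\em local action} at $x$.

\begin{lemma}\label{linearize}
The action of $\Gamma_x$ on $\fg\ot\widehat S_x$ is conjugate, by an $\widehat S_x$-linear automorphism, to the diagonal action defined by the local action.
\end{lemma}
\proof Let $U_n$ be the group of $\widehat S_x$-linear automorphisms congruent to the identity modulo $M^n$. It is normalized by the diagonal action, and the given action differs from the diagonal one by a $1$-cocycle $\Gamma_x\rightarrow U_1$. The group $U_n/U_{n+1}\cong\fg\ot M^n/M^{n+1}$ is a $k$-vector space, so its first cohomology vanishes. Conjugation by a suitable element of $U_n$ therefore turns a cocycle with values in $U_n$ into one with values in $U_{n+1}$. The product of the successive conjugating elements converges.\qed

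\begin{theorem}\label{local}
Suppose that $\cL$ is perfect. Then $\Theta$ is a morphism between complexes whose terms are finitely generated $R$-modules, and $\theta$ is the map which it induces on the cokernels of $d$. Let $x\in X$ lie over $\fp\subset R$, and put $S_n=\widehat S_x/\fp^n\widehat S_x$. Then $\fg^{\Gamma_x}$ is semisimple or zero, and the completion of $\Theta$ at $\fp$ is isomorphic to
$$\varprojlim\Theta(\Gamma_x,S_n).$$
In particular, this completion is an isomorphism if $\Gamma_x$ is trivial.
\end{theorem}
\proof The first statement follows from (\ref{H2}) and Lemma \ref{coherent}. The Artinian algebra $S/\fp^nS$ is a product of local algebras, which are permuted transitively by $\Gamma$, and the factor at $x$ is $S_n$. Averaging over $\Gamma$ is $R$-linear, so $(\fg\ot\fp^nS)^\Gamma=\fp^n\cL$. Projection to the factor at $x$ thus gives isomorphisms
\begin{equation}\label{truncation}
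\cL/\fp^n\cL\cong(\fg\ot S/\fp^nS)^\Gamma\cong(\fg\ot S_n)^{\Gamma_x}.
\end{equation}
These do not require $\cL$ to be perfect. By Lemma \ref{linearize}, we may take the action on the right to be diagonal, compatibly for all $n$. The reductive Lie algebra $\fg^{\Gamma_x}$ is then a quotient of $\cL$, so it is semisimple or zero.

Since $K$ commutes with finite direct sums of perfect Lie algebras, we also have $K(\fg\ot S/\fp^nS)^\Gamma\cong K(\fg\ot S_n)^{\Gamma_x}$. It remains to apply Lemma \ref{coherent}(iii) to the $R$-Lie algebras $\cL$ and $\fg\ot S$.\qed

\begin{corollary}\label{isolated}
Suppose that $\cL$ is perfect, that $S$ is a domain of positive dimension, and that the points with nontrivial stabilizer form finitely many orbits $\Gamma x_1,\ldots,\Gamma x_s$. Let $\theta_i$ be the map induced on the cokernels of $d$ by the completion of $\Theta$ at $\Gamma x_i$. Then $\theta_i$ has finite-dimensional kernel and cokernel, and there is an exact sequence
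$$0\rightarrow\bigoplus_i\ker\theta_i\rightarrow H_2(\cL)\stackrel{\theta}{\rightarrow}\HC(S)^\Gamma\rightarrow\bigoplus_i\coker\theta_i\rightarrow0.$$
\end{corollary}
\proof Let $\widehat K\rightarrow\widehat D$ be the direct sum of the $s$ completions of $\Theta$. By Theorem \ref{local}, the kernel and cokernel of $\Theta$ have finite length in each degree, and coincide with those of $\widehat K\rightarrow\widehat D$. This proves the finiteness assertion, and gives an exact sequence of complexes
$$0\rightarrow K(\cL)\rightarrow D(S)^\Gamma\oplus\widehat K\rightarrow\widehat D\rightarrow0.$$
It suffices to show that the cokernels of $d$ again form a short exact sequence. This will follow if $\ker d\subseteq\widehat K$ maps onto $\ker d\subseteq\widehat D$.

Fix $x=x_i$. The ring $\widehat S_x$ is reduced, so only constants have zero differential. The Lie algebra $\fk=\fg^{\Gamma_x}$ is nonzero. Indeed, $\cL/\fp\cL$ would otherwise be nilpotent by (\ref{truncation}), and hence zero, whereas $\cL$ is a nonzero torsion-free $R$-module. Since $\fk$ is semisimple, $W(\fk)=0$. The image of $B(\fk)$ in $\widehat K$ is therefore killed by $d$, and it maps onto the constants at $x$.\qed

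\section{Computation of central extensions}
By Theorem \ref{local}, we may begin with a finite group $H$ acting diagonally on $\fg\ot A$. Here $A$ can be any commutative $k$-algebra. Write
$$\fg=\bigoplus_N N\ot V_N,\qquad V_N=\Hom_H(N,\fg),$$
where $N$ runs over all irreducible representations of $H$. Each $V_N$ is a module for $\fk=\fg^H$, and the Killing form identifies $V_{N^*}$ with $V_N^*$. We say that the action of $H$ on $\fg$ is {\em admissible} if $\fk$ is a nonzero semisimple Lie algebra whose simple ideals $\fk_1,\ldots,\fk_r$ can be numbered so that the following conditions hold.
\begin{enumerate}
\item[(A1)] The $\fk$-modules $\fk_1,\ldots,\fk_r$ and $V_N$, for nontrivial $N$, are simple and pairwise nonisomorphic.
\item[(A2)] For nontrivial $N_1,N_2,N_3$, the trilinear form $([x,y],z)$ induces a surjection $V_{N_1}\ot V_{N_2}\ot V_{N_3}\rightarrow\Hom_H(N_1\ot N_2\ot N_3,k)$.
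\item[(A3)] We have $\fk_1V_N\neq0$ for every nontrivial $N$.
\end{enumerate}

Assume that the action is admissible. Until the end of the next proof, $N$ will always be nontrivial, $R=A^H$, and $A_N$ will be the isotypic component of $A$ of type $N^*$. The Lie algebra $L=(\fg\ot A)^H$ is the direct sum of the subspaces
$$L_i=\fk_i\ot R\qquad\mbox{and}\qquad L_N=V_N\ot(N\ot A_N)^H.$$
Put $P_N=(A_N\ot A_{N^*})^H$, so that $(A\ot A)^H=(R\ot R)\oplus\bigoplus_NP_N$. Let $I_i$ be the ideal of $R$ spanned by the images under multiplication of those $P_N$ with $\fk_iV_N\neq0$. Define contractions on $\fg\ot A$ by
\begin{align*}
\mu_2(x\ot a,y\ot b)&=(x,y)\,a\ot b,\\
\mu_3(x\ot a,y\ot b,z\ot c)&=([x,y],z)\,a\ot b\ot c.
\end{align*}
Writing each $A_N$ as the tensor product of $N^*$ with its multiplicity space, and using (A2) for the last line, we find that
\begin{equation}\label{images}
\begin{aligned}
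\mu_3(L_i\ot L_i\ot L_i)&=R\ot R\ot R,\\
\mu_3(L_i\ot L_N\ot L_{N^*})&=R\ot P_N\qquad\mbox{if }\fk_iV_N\neq0,\\
\mu_3(L_{N_1}\ot L_{N_2}\ot L_{N_3})&=(A_{N_1}\ot A_{N_2}\ot A_{N_3})^H.
\end{aligned}
\end{equation}
Up to permutation, $\mu_3$ vanishes on all other triples of summands. In particular, the $L_i$-component of $[L_N,L_{N'}]$ lies in $\fk_i\ot I_i$, so the projection $\pi_i:L\rightarrow\fk_i\ot R/I_i$ is a Lie algebra homomorphism.

\begin{proposition}\label{admissible}
If the action of $H$ on $\fg$ is admissible, then $L=(\fg\ot A)^H$ is perfect, and
$$(\kappa,\kappa\pi_2,\ldots,\kappa\pi_r):\ K(L)\longrightarrow D(A)^H\oplus\bigoplus_{i=2}^rD(R/I_i)$$
is an isomorphism. In particular, $H_2(L)\cong\HC(A)^H\oplus\bigoplus_{i=2}^r\HC(R/I_i)$.
\end{proposition}
\proof By (A1) and (A3), $L$ is a sum of nontrivial simple $\fk$-modules, so $L=[\fk,L]$ is perfect. Relation (\ref{relT}) says that $x\in L$ sends $y\ot z\in T(L)$ to $x\ot[y,z]$ under the diagonal adjoint action. Thus $L$ acts trivially on $W(L)$. Since $L^\fk=0$, it follows that $W(L)=T(L)^\fk$. The linear functionals on $W(L)$ therefore correspond to the $\fk$-invariant bilinear forms $\phi$ on $L$ which respect (\ref{relT}). Likewise, the functionals on $B(L)$ are the $\fk$-invariant forms which respect (\ref{relB}).

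By (A1) and Schur's Lemma, a $\fk$-invariant form can only pair $L_i$ with $L_i$ and $L_N$ with $L_{N^*}$. Moreover, $\mu_2$ identifies the $\fk$-coinvariants of $L_i\ot L_i$ with $R\ot R$, and those of $L_N\ot L_{N^*}$ with $P_N$. Such a form $\phi$ thus amounts to functionals $\phi_1,\ldots,\phi_r$ on $R\ot R$ and a functional $\psi$ on $\bigoplus_NP_N$. We set $\phi_N=\psi$ for all $N$.

Let $x\in L_\alpha$, $y\in L_\beta$ and $z\in L_\gamma$, where each index is some $i$ or some $N$, and write $\mu_3(x,y,z)=\sum a\ot b\ot c$. Then $\phi$ respects (\ref{relT}) for this triple if and only if
\begin{equation}\label{cocycle}
\sum\big(\phi_\gamma(ab\ot c)-\phi_\alpha(a\ot bc)-\phi_\beta(b\ot ac)\big)=0.
\end{equation}
Put $\partial(a\ot b\ot c)=ab\ot c-a\ot bc-b\ot ac$. The map $a\ot b\mapsto b\,da$ identifies $(A\ot A)/\partial(A^{\ot3})$ with $\Omega_A$. Let $\Phi=(\phi_1,\psi)$, a functional on $(A\ot A)^H$. By (\ref{images}) and (A3), the tensors $\mu_3(x,y,z)$ in which no index $i\geq2$ occurs span $(A^{\ot3})^H$. The corresponding equations (\ref{cocycle}) therefore say exactly that $\Phi$ factors through $\Omega_A^H$.

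Assume that this is so, and put $\chi_i=\phi_i-\phi_1$ for $i\geq2$. Subtract the identity $\Phi(\partial\mu_3(x,y,z))=0$ from each of the remaining equations. By (\ref{images}), what is left says exactly that $\chi_i$ vanishes on $\partial(R^{\ot3})$, on $R\ot I_i$, and on $I_i\ot R$. In other words, $\chi_i$ factors through $\Omega_R/(I_i\,dR+R\,dI_i)=\Omega_{R/I_i}$. Every functional on $W(L)$ is thus uniquely of the form $\Phi\kappa+\sum_{i\geq2}\chi_i\kappa\pi_i$, with $\Phi\in(\Omega_A^H)^*$ and $\chi_i\in(\Omega_{R/I_i})^*$. This proves bijectivity on $W(L)$.

For $B(L)$, the equations are $\sum\phi_\gamma(ab\ot c)=\sum\phi_\alpha(a\ot bc)$. Take $x\in\fk_i\ot1$. We find that $\phi_i(b\ot c)=\lambda_i(bc)$ for some $\lambda_i\in R^*$, and that $\psi(\sum b\ot c)=\lambda_i(\sum bc)$ on each $P_N$ with $\fk_iV_N\neq0$. By (A3), $\psi$ is determined by $\lambda_1$, and $\lambda_i-\lambda_1$ vanishes on $I_i$. Hence $\phi=\lambda_1\kappa+\sum_{i\geq2}(\lambda_i-\lambda_1)\kappa\pi_i$. Restriction to the subspaces $L_i$ shows that this expression is unique.\qed

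We now turn to cyclic groups. Let $\sigma\in\Aut\fg$ have order $m>1$, with eigenspace decomposition $\fg=\bigoplus_{j\in\Z/m}\fg_j$. We will use the following facts from \cite[\S\S8.3--8.6]{kac}. The algebra $\fg_0$ is nonzero. If it is semisimple, then $\sigma$ corresponds to a single node of an affine Dynkin diagram $X_n^{(t)}$, where $X_n$ is the type of $\fg$, and $t=1$ exactly when $\sigma$ is inner. Deleting this node gives the diagram of $\fg_0$, and $m$ is $t$ times the label of the node. Furthermore, $\fg_1$ is a simple $\fg_0$-module. The positive part $\bigoplus_{j>0}\fg_j\ot z^j$ of the loop algebra is the nilradical of a maximal parabolic subalgebra, and is generated in degree one. That is,
\begin{equation}\label{generation}
[\fg_1,\fg_j]=\fg_{j+1}\qquad\mbox{for all }j.
\end{equation}
We say that $\langle\sigma\rangle$ acts by {\em triality} if $m=3$ and $(\fg,\fg_0)$ has type $(D_4,G_2)$.

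\begin{lemma}\label{cyclic}
Suppose that $\fg_0$ is semisimple.
\begin{enumerate}
\item[{\rm(i)}] If $m$ is prime, then {\rm(A2)} holds, and each $\fg_j$ with $j\neq0$ is a simple module on which every simple ideal of $\fg_0$ acts nontrivially. The action of $\langle\sigma\rangle$ is admissible unless it is by triality.
\item[{\rm(ii)}] If $\sigma$ is inner, then the action of $\langle\sigma\rangle$ is admissible.
\end{enumerate}
\end{lemma}
\proof By (\ref{generation}), $\fg_1$ generates $\fg$, so no simple ideal of $\fg_0$ centralizes $\fg_1$. If $m$ is prime, we may apply this observation, the simplicity of $\fg_1$, and (\ref{generation}) to every generator of $\langle\sigma\rangle$. This proves the first assertion of (i). For the second, only the nonisomorphism in (A1) remains.

If $\sigma$ is inner, then $\fg_0$ contains a Cartan subalgebra of $\fg$. Each module in (A1) contains a root space, and roots have multiplicity one, so no two of these modules are isomorphic. Suppose that $m=2$ and that $\fg_1$ is isomorphic to a simple ideal of $\fg_0$. Since all simple ideals act nontrivially on $\fg_1$, the algebra $\fg_0$ is then simple. By invariance of the Killing form, the bracket $\fg_1\times\fg_1\rightarrow\fg_0$ is a multiple of the bracket of $\fg_0$. Thus $\fg\cong\fg_0\ot k[z]/(z^2-c)$ for some $c\in k$, contradicting the simplicity of $\fg$. The only remaining case other than triality has $m=3$ and type $(D_4,A_2)$. Here $\fg_1$ and $\fg_2$ are $\Sym^3k^3$ and its dual, which are not isomorphic.

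For inner $\sigma$, Kostant \cite{kostant} has shown that each $\fg_j$ with $j\neq0$ is a simple $\fg_0$-module, and that $[\fg_i,\fg_j]=\fg_{i+j}$ whenever $i$, $j$ and $i+j$ are nonzero. This gives (A2), and (A1) follows as above. The composite values of $m$ are $4$ and $6$. If $m=4$, we may take for $\fk_1$ any simple ideal acting nontrivially on $\fg_2$. If $m=6$, then $\fg$ has type $E_8$ and $\fg_0=\mathfrak{sl}_6\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$. The $\mathfrak{sl}_6$-modules $\fg_2$, $\fg_3$ and $\fg_4$ are multiples of $\Lambda^2k^6$, $\Lambda^3k^6$ and $\Lambda^4k^6$, so we may take $\fk_1=\mathfrak{sl}_6$.\qed

If $H_0$ is the kernel of the action of $H$ on $\fg$, then $(\fg\ot A)^H=(\fg\ot A^{H_0})^{H/H_0}$. Proposition \ref{admissible} thus computes the completion of $K(\cL)$ at $x$ whenever the image of $\Gamma_x$ in $\Aut\fg$ is admissible. When $\fg$ has no outer automorphisms, this includes every cyclic stabilizer.

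\begin{proposition}\label{triality}
Suppose that $H$ acts on $\fg$ by triality. Let $J\subseteq A$ be the ideal generated by the elements $ha-a$ with $h\in H$ and $a\in A$, and let $\cN_1$ and $\cN_2$ be the two nontrivial $H$-eigenspaces of $J/J^2$. Then $L=(\fg\ot A)^H$ is perfect, and there is a natural decomposition of complexes
$$K(L)\cong D(A)^H\oplus\big[\,0\rightarrow\Lambda^2_{A/J}\,\cN_1\oplus\Lambda^2_{A/J}\,\cN_2\,\big],$$
under which $\Theta(H,A)$ is the first projection.
\end{proposition}
\proof Index the eigenspaces $A_{(j)}$ of $A$ so that $L$ is the sum of the subspaces $L_{(j)}=\fg_j\ot A_{(j)}$ for $j\in\Z/3$. Then $\cN_1=A_{(1)}/A_{(2)}A_{(2)}$ and $\cN_2=A_{(2)}/A_{(1)}A_{(1)}$. Both $\fg_1$ and $\fg_2$ are the $7$-dimensional simple module for $\fk=\fg_0$, so $L^\fk=0$. As before, $L$ is perfect, and we may compute with $\fk$-invariant forms. The complex $K(L)$ is $\Z/3$-graded. In degree $0$, the invariant forms are exactly those in the proof of Proposition \ref{admissible}. By Lemma \ref{cyclic}(i), that proof applies with $r=1$, and identifies the part of degree $0$ with $D(A)^H$.

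An invariant form $\phi$ of degree $2$ is supported on $L_{(1)}\times L_{(1)}$. It is given there by $\phi(v\ot a,w\ot b)=q(v,w)\psi(a,b)$, where $q$ is a nonzero invariant form on $\fg_1$, which is symmetric. Relation (\ref{relT}) is skew in $x$ and $y$, and it imposes no condition on triples with two entries of degree $0$. For $(x,y,z)$ of degrees $(0,1,1)$ and $(1,1,0)$, it reads
$$\psi(ra,b)=\psi(a,rb)\qquad\mbox{and}\qquad\psi(a,rb)+\psi(b,ra)=0,$$
where $r\in A_{(0)}$ and $a,b\in A_{(1)}$. Since $[\fg_2,\fg_2]=\fg_1$, the degrees $(2,2,1)$ and $(1,2,2)$ say that $\psi$ vanishes when either argument lies in $A_{(2)}A_{(2)}$. The part of $W(L)$ of degree $2$ is therefore $\Lambda^2_{A/J}\,\cN_1$.

If instead $\phi$ respects (\ref{relB}), then $\phi(x,[y,z])=\phi([x,y],z)=0$ for $x,y\in L_{(1)}$ and $z\in\fk$, so $\phi=0$. Thus $B(L)$ vanishes in degree $2$. The calculation in degree $1$ is the same, with the indices $1$ and $2$ exchanged.\qed

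We return to a perfect twisted current algebra $\cL=(\fg\ot S)^\Gamma$, with $R=S^\Gamma$. For the rest of this section, we make the following assumption:
\begin{equation}\label{hyp}
\mbox{\em every nontrivial $\Gamma_x$ has prime order and nontrivial local action.}
\end{equation}
Let $H$ run over the subgroups of prime order in $\Gamma$. The fixed point schemes $X^H=\Spec S_H$ are pairwise disjoint. Let $C_H$ be the centroid of the $S_H$-Lie algebra $\fk_H=(\fg\ot S_H)^H$. By Lemma \ref{linearize}, the completion of $\fk_H$ at $x\in X^H$ is $\fg^{\Gamma_x}\ot\widehat S_{H,x}$. Centroids of finitely generated modules with a Lie bracket commute with completion, so the completion of $C_H$ is a product of copies of $\widehat S_{H,x}$, one for each simple ideal of $\fg^{\Gamma_x}$. Hence $C_H$ is finite \'etale over $S_H$. Put
$$Y=\Spec\Big(\bigoplus_HS_H\Big)^\Gamma,\qquad\widetilde Y=\Spec\Big(\bigoplus_HC_H\Big)^\Gamma.$$
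Since $N_\Gamma(H)/H$ acts freely on $X^H$, the quotient maps to $Y$ and $\widetilde Y$ are \'etale. Thus $\widetilde Y$ is a finite \'etale cover of the branch locus $Y\subseteq X/\Gamma$, and its fibre over the orbit of $x$ is the set of simple ideals of $\fg^{\Gamma_x}$.

\begin{theorem}\label{prime}
Let $\cL$ be a perfect twisted current algebra satisfying {\rm(\ref{hyp})}. There is an exact sequence
$$0\rightarrow E\rightarrow H_2(\cL)\rightarrow\HC(S)^\Gamma\oplus\big(\HC(\widetilde Y)/\HC(Y)\big)\rightarrow 0,$$
in which the first component of the surjection is $\theta$. Here $E$ is a finitely generated $R$-module supported on the orbits where the local action is by triality. At such a point $x$, its completion is $\Lambda^2\cN_1\oplus\Lambda^2\cN_2$, where $\cN_1$ and $\cN_2$ are the eigenspaces of the completed conormal module of $X^{\Gamma_x}$ in $X$.
\end{theorem}
\proof The trace form of $C_H$ over $S_H$ is nondegenerate. The restriction to $\fk_H$ of the Killing form of $\fg\ot S_H$ is therefore the trace of a unique $C_H$-bilinear invariant form with values in $C_H$. The resulting map $B(\fk_H)\rightarrow C_H$ and the map $\delta:\Omega_{C_H}\ot_{C_H}B(\fk_H)\rightarrow W(\fk_H)$ identify $K(\fk_H)$ with $D(C_H)$, and they identify $K(\fk_H)\rightarrow K(\fg\ot S_H)=D(S_H)$ with the trace. Indeed, by Lemma \ref{coherent} these statements can be checked after completion, where they reduce to the isomorphism (\ref{kappa}) for each simple ideal of $\fg^{\Gamma_x}$.

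Restriction to the fixed point schemes now gives a commutative square
$$\begin{CD}
K(\cL)@>{\Theta}>>D(S)^\Gamma\\
@VVV@VVV\\
\big(\bigoplus_HD(C_H)\big)^\Gamma@>{\mathrm{trace}}>>\big(\bigoplus_HD(S_H)\big)^\Gamma.
\end{CD}$$
By \'etale descent, the two lower complexes are those of $\widetilde Y$ and $Y$. The trace is split by pullback divided by the degree of the cover. The fibre product $P$ of the right and bottom arrows therefore has cokernel
$$\HC(S)^\Gamma\oplus\big(\HC(\widetilde Y)/\HC(Y)\big).$$

Consider the completion of $K(\cL)\rightarrow P$ at the orbit of $x$. If $\Gamma_x$ is trivial, it is an isomorphism by Theorem \ref{local}. Otherwise, put $H=\Gamma_x$, and let $r$ be the number of simple ideals of $\fg^H$. By the same theorem, the completion is the inverse limit, for $A=S_n$, of the maps
$$(\kappa,\kappa\pi_1,\ldots,\kappa\pi_r):\ K\big((\fg\ot A)^H\big)\longrightarrow D(A)^H\times_{D(A/J)}D(A/J)^{\oplus r}.$$
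Here $J$ is generated by the elements $ha-a$, and $D(A/J)^{\oplus r}$ maps to $D(A/J)$ by summation. We have used Lemma \ref{cyclic}(i), which shows that every $I_i$ is equal to $J\cap A^H$, so that $A^H/I_i=A/J$. Omitting the first copy of $D(A/J)$ identifies the target with $D(A)^H\oplus D(A/J)^{\oplus(r-1)}$. The map is thus an isomorphism by Proposition \ref{admissible}, unless $H$ acts by triality. In that case $r=1$, and it is the projection of Proposition \ref{triality}.

It follows that $K(\cL)\rightarrow P$ is bijective on $B(\cL)$ and surjective on $W(\cL)$, with a kernel $E\subseteq W(\cL)$ whose completions are as stated. By Proposition \ref{triality}, an element of $E\cap dB(\cL)$ vanishes in every completion, and is therefore zero. Passing to the cokernels of $d$ gives the exact sequence.\qed

\begin{corollary}\label{smooth}
In Theorem \ref{prime}, suppose that $X$ is smooth. Then $\theta$ is bijective if and only if both of the following conditions hold.
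\begin{enumerate}
\item[{\rm(i)}] Each connected component of $Y$ over which $\widetilde Y$ has degree greater than one is a point, an affine line, or a once-punctured affine line with connected preimage.
\item[{\rm(ii)}] Whenever $\Gamma_x$ acts by triality, each nontrivial character of $\Gamma_x$ occurs at most once in the tangent space $T_xX$.
\end{enumerate}
\end{corollary}
\proof The schemes $X^H$ and $Y$ are smooth, and the conormal modules are locally free. Thus (ii) is equivalent to $E=0$. Let $Z$ be a component of $Y$ whose preimage $\widetilde Z$ has degree $r>1$. We must decide when $\HC(\widetilde Z)=\HC(Z)$. This is always true if $Z$ is a point.

If $Z$ is a curve with Euler characteristic $e\leq1$ and $\widetilde Z$ has $c$ components, the two spaces have dimensions $c-re$ and $1-e$. These agree exactly when $c-1=(r-1)e$, which leaves the two curves in (i). Now let $\dim Z\geq2$, and choose a nonzero function $u$ of trace zero on $\widetilde Z$. If the two spaces were equal, then $u\,df$ and $gu\,df$ would be exact for all functions $f$ and $g$ on $Z$. Differentiating would give $u\,dg\wedge df=0$ for all $f$ and $g$, which is false.\qed

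\begin{remark}{\em
Both kinds of additional central elements occur in dimension two. Let $\Z/2$ act nontrivially on $\fg$ of type $G_2$, and on $k[s^{\pm1},t^{\pm1}]$ by exchanging the variables. Then $\widetilde Y$ consists of two copies of the punctured line, and $\dim\ker\theta=1$. Next, let $\Z/3$ act on $\mathfrak{so}_8$ by triality, and on the affine plane by a nontrivial scalar. The only fixed point is the origin, and again $\dim\ker\theta=\dim E=1$.
}\end{remark}

\section{Classification of actions compatible with universal central extensions}
In this section, $\Gamma$ is a finite group acting on $\fg$, and all actions on tensor products are diagonal. We say that the action on $\fg$ is {\em compatible} with a $\Gamma$-algebra $A$ if $(\fg\ot A)^\Gamma$ is perfect and its universal central extension is $\uce(\fg\ot A)^\Gamma$.

\begin{lemma}\label{necessary}
Suppose that the action is compatible with every smooth $\Gamma$-algebra of finite type, and let $H$ be a subgroup of $\Gamma$. As $N$ runs over all irreducible representations of $H$, the $\fg^H$-modules $V_N=\Hom_H(N,\fg)$ are simple and pairwise nonisomorphic. In particular, $\Gamma$ acts faithfully, $\fg^H$ is simple, and $H$ does not act by triality.
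\end{lemma}
\proof Let $A$ be a smooth $H$-algebra, and let $A'$ be the smooth $\Gamma$-algebra of $H$-equivariant maps $\Gamma\rightarrow A$. Then $(\fg\ot A')^\Gamma=(\fg\ot A)^H$ and $\HC(A')^\Gamma=\HC(A)^H$, so the hypothesis also holds for $H$. Taking $A=k$, we see that the reductive Lie algebra $\fk=\fg^H$ is perfect.

Now take $A=\Sym(N^*\oplus N')$ with its natural bigrading, where $N$ and $N'$ are irreducible. Then $L=(\fg\ot A)^H=\fk\ltimes\fn$, where $\fn$ is the part of positive degree. The components of $\fn$ of bidegrees $(1,0)$ and $(0,1)$ are $V_N$ and $V_{N'}^*$. Since $L$ is perfect, $V_N=[\fk,V_N]$. This holds for all $N$, so $\fg^\fk=0$ and $\fn^\fk=0$. The Hochschild--Serre spectral sequence and Whitehead's Lemmas then give
\begin{equation}\label{bidegree}
H_2(L)_{(1,1)}=H_2(\fn)_{(1,1)}^\fk=(V_N\ot V_{N'}^*)^\fk,\qquad\HC(A)^H_{(1,1)}=(N^*\ot N')^H.
\end{equation}
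The bijection $\theta$ preserves the bigrading. Hence $\Hom_\fk(V_{N'},V_N)$ has dimension one if $N\cong N'$, and is zero otherwise. This proves the first assertion. It shows that every irreducible representation of $\Gamma$ occurs in $\fg$, that the adjoint module of $\fk$ is simple, and that the isomorphism $\fg_1\cong\fg_2$ for triality cannot occur.\qed

\begin{remark}{\em
Formula (\ref{bidegree}) also shows that $\theta$ need not be surjective. Let $S_3$ act on $\mathfrak{so}_8$ by diagram automorphisms. The fixed point subalgebra has type $G_2$ and zero centralizer, and the sign representation does not occur. Let $A$ be the symmetric algebra of the sum of the $2$-dimensional irreducible representation and two sign representations, spanned by $s$ and $t$. Then $(\mathfrak{so}_8\ot A)^{S_3}$ is perfect, but the invariant class of $s\,dt$ is not in the image of $\theta$.
}\end{remark}

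Finite subgroups of simple algebraic groups with irreducible centralizers have been classified by Liebeck and Thomas \cite{LT}. The conditions of Lemma \ref{necessary} are much stronger, and allow a direct argument.

\begin{theorem}\label{classification}
For a finite group $\Gamma$ acting on $\fg$, the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The action is compatible with every commutative $\Gamma$-algebra.
\item[{\rm(b)}] The action is compatible with every smooth $\Gamma$-algebra of finite type.
\item[{\rm(c)}] The action is faithful, $\fg^\gamma$ is simple for every $\gamma\in\Gamma$, and either $|\Gamma|\leq2$ or $(\Gamma,\fg,\fg^\Gamma)$ is a column of the following table.
\end{enumerate}
$$\begin{array}{c|cccccc}
\Gamma&\Z/3&\Z/3&\Z/3&(\Z/2)^2&(\Z/2)^2&S_3\\ \hline
\fg&G_2&D_4&E_8&F_4&E_7&E_8\\
\fg^\Gamma&A_2&A_2&A_8&D_4&D_4&B_4
\end{array}$$
\end{theorem}
\proof Clearly (a) implies (b). Assume (b), so that Lemma \ref{necessary} applies. A nontrivial automorphism with simple fixed point subalgebra corresponds to a node whose deletion leaves the affine diagram connected. The types $(\fg,\fg^\gamma)$ which arise are as follows:
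$$\begin{array}{ll}
\mbox{inner, order }2:&(B_n,D_n)\mbox{ for }n\geq3,\ (F_4,B_4),\ (E_7,A_7),\ (E_8,D_8);\\
\mbox{inner, order }3:&(G_2,A_2),\ (E_8,A_8);\\
\mbox{outer, order }2:&(\mathfrak{sl}_n,\mathfrak{so}_n)\mbox{ for }n\neq2,4,\ (A_{2n-1},C_n),\ (D_n,B_{n-1}),\\
&(E_6,F_4),\ (E_6,C_4);\\
\mbox{outer, order }3:&(D_4,G_2),\ (D_4,A_2);\\
\mbox{outer, order }4:&(A_{2n},C_n).
\end{array}$$
The last case cannot occur in $\Gamma$, since its square is not on the list, and $(D_4,G_2)$ is excluded by Lemma \ref{necessary}. Every element of $\Gamma$ thus has order at most $3$. We will use the formula $\dim\fg^H=|H|^{-1}\sum_{h\in H}\mathrm{tr}\,h$. We will also use the fact that if $H'$ is normal of prime index in $H\subseteq\Gamma$ and $\fg^H\neq\fg^{H'}$, then the pair $(\fg^{H'},\fg^H)$ must itself be on the list.

In types $A$, $C$, $D$ and $E_6$, the group $\Gamma$ embeds in the group of diagram automorphisms. We need only exclude $\Gamma\cong S_3$ in type $D_4$. Its elements of orders $2$ and $3$ would have traces $14$ and $-2$, giving $\dim\fg^\Gamma=11$. This exceeds the dimension of $A_2$.

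In type $B_n$ with $n\geq3$, the nontrivial elements of $\Gamma$ are negatives of reflections in $\mathrm{SO}_{2n+1}$. They commute, and the product of two distinct ones has fixed point subalgebra $\mathfrak{so}_2\oplus\mathfrak{so}_{2n-1}$. Hence $|\Gamma|\leq2$.

In type $G_2$, all nontrivial elements have order $3$ and trace $5$. A subgroup of order $9$ would fix a simple Lie algebra of dimension $6$, so $|\Gamma|\leq3$.

In types $F_4$ and $E_7$, all nontrivial elements are involutions, of traces $20$ and $-7$ respectively. In both cases a subgroup of order $4$ fixes a simple algebra of dimension $28$, which has type $D_4$. For a subgroup of order $8$, the dimension formula gives $24$ and $21/2$ respectively. Both are impossible, since $(D_4,A_4)$ is not on the list.

In type $E_8$, the elements of orders $2$ and $3$ have traces $-8$ and $-4$. A subgroup of order $4$ would fix a simple Lie algebra of dimension $56$, and there is none. A subgroup of order $9$ would fix one of dimension $24$, but $(A_8,A_4)$ is not on the list. Thus $|\Gamma|$ divides $6$. If $|\Gamma|=6$, then $\Gamma\cong S_3$ and $\dim\fg^\Gamma=36$, so $\fg^\Gamma$ is $\mathfrak{so}_9\subset\mathfrak{sl}_9$. This proves (c).

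Finally, assume (c). Since $\fk=\fg^\Gamma$ is simple, (a) will follow from Proposition \ref{admissible} once we know that the action is admissible. For cyclic groups, this is Lemma \ref{cyclic}.

Let $\Gamma\cong(\Z/2)^2$, with nontrivial eigenspaces $\fg_\chi$, $\fg_\eta$ and $\fg_{\chi\eta}$. Lemma \ref{cyclic}, applied to the involution of the simple Lie algebra $\fk\oplus\fg_\chi$, shows that $\fg_\chi$ is a nontrivial simple $\fk$-module, and similarly for the other two. In type $F_4$, they are pairwise nonisomorphic because $\fk$ has full rank. In type $E_7$, we restrict $\fg=\mathfrak{sl}_8\oplus\Lambda^4k^8$ to $\fk=\mathfrak{so}_8$. The three modules are the traceless part of $\Sym^2k^8$ and the two halves of $\Lambda^4k^8$, which are again pairwise nonisomorphic. For (A2), we need $[\fg_\chi,\fg_\eta]\neq0$. If this bracket were zero, then $\fk=[\fg_\chi,\fg_\chi]$ would centralize $\fg_\eta$, which it does not.

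Let $\Gamma\cong S_3$, and let $\varepsilon$ and $\rho$ be its nontrivial irreducible representations, of dimensions $1$ and $2$. The subgroup of order $3$ gives the grading $\fg=\mathfrak{sl}_9\oplus\Lambda^3k^9\oplus(\Lambda^3k^9)^*$, and $\fk=\mathfrak{so}_9$. Thus $V_\varepsilon$ is the traceless part of $\Sym^2k^9$, and $V_\rho\cong\Lambda^3k^9$. These are simple modules of dimensions $44$ and $84$, so (A1) and (A3) hold. Up to order, the only triples in (A2) with nonzero invariants are $(\varepsilon,\rho,\rho)$ and $(\rho,\rho,\rho)$, and in both cases the invariants have dimension one. The trilinear form is nonzero on the first because $\mathfrak{sl}_9$ acts faithfully on $\Lambda^3k^9$, and on the second by (\ref{generation}).\qed

\begin{remark}{\em
The three noncyclic cases all occur. In type $F_4$, take the centre of the subgroup $\mathrm{Spin}_8$. In types $E_7$ and $E_8$, take an element of a maximal torus with fixed point subalgebra of type $A_7$ or $A_8$, and adjoin a Chevalley involution inverting that torus. The new involutions act by $-1$ on a Cartan subalgebra. Their fixed point subalgebras therefore have dimension $63$ or $120$, and are of type $A_7$ or $D_8$.
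}\end{remark}

\begin{corollary}
Let $\cL=(\fg\ot S)^\Gamma$ be any twisted current algebra, not necessarily defined by a diagonal action. If the local action of every stabilizer satisfies condition {\rm(c)} of Theorem \ref{classification}, then $\cL$ is perfect and $\uce(\cL)=\uce(\fg\ot S)^\Gamma$.
\end{corollary}
\proof We have just seen that each local action is admissible, with simple fixed point subalgebra. By (\ref{truncation}) and Proposition \ref{admissible}, $\cL/\fp\cL$ is perfect for every maximal ideal $\fp$ of $R$, so $\cL$ is perfect by Nakayama's Lemma. Theorem \ref{local} and Proposition \ref{admissible} now show that every completion of $\Theta$ is an isomorphism. Hence $\Theta$ is an isomorphism, and so is $\theta$.\qed

\begin{thebibliography}{99}
\bibitem{ABG} B.~Allison, G.~Benkart, and Y.~Gao, Central extensions of Lie algebras graded by finite root systems, {\em Math. Ann.} 316 (2000), 499--527.

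\bibitem{garland} H.~Garland, The arithmetic theory of loop groups, {\em Publ. Math. IH\'ES} 52 (1980), 5--136.

\bibitem{GJ} E.~Getzler and J.D.S.~Jones, The cyclic homology of crossed product algebras, {\em J. Reine Angew. Math.} 445 (1993), 161--174.

\bibitem{janssens} B.~Janssens, OWR: Universal central extensions of gauge groups, arXiv:1012.5946.

\bibitem{JW} B.~Janssens and C.~Wockel, Universal central extensions of gauge algebras and groups, {\em J. Reine Angew. Math.} 682 (2013), 129--139.

\bibitem{kac} V.G.~Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{kassel} C.~Kassel, K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra, {\em J. Pure Appl. Algebra} 34 (1984), 265--275.

\bibitem{kostant} B.~Kostant, Root systems for Levi factors and Borel--de Siebenthal theory, in {\em Symmetry and Spaces}, Progr. Math. 278, Birkh\"auser, 2010, 129--152.

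\bibitem{lau} M.~Lau, Representations of twisted current algebras, {\em J. Pure Appl. Algebra} 218 (2014), 2149--2163.

\bibitem{LT} M.W.~Liebeck and A.R.~Thomas, Finite subgroups of simple algebraic groups with irreducible centralizers, {\em J. Group Theory} 20 (2017), 841--870.

\bibitem{LP} J.-L.~Loday and T.~Pirashvili, Universal enveloping algebras of Leibniz algebras and (co)homology, {\em Math. Ann.} 296 (1993), 139--158.

\bibitem{NW} K.-H.~Neeb and F.~Wagemann, The second cohomology of current algebras of general Lie algebras, {\em Canad. J. Math.} 60 (2008), 892--922.

\bibitem{NS} E.~Neher and A.~Savage, A survey of equivariant map algebras with open problems, {\em Contemp. Math.} 602 (2013), 165--182; arXiv:1211.1024.

\bibitem{NSS} E.~Neher, A.~Savage, and P.~Senesi, Irreducible finite-dimensional representations of equivariant map algebras, {\em Trans. Amer. Math. Soc.} 364 (2012), 2619--2646.

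\bibitem{PPS} A.~Pianzola, D.~Prelat, and J.~Sun, Descent constructions for central extensions of infinite dimensional Lie algebras, {\em Manuscripta Math.} 122 (2007), 137--148.

\bibitem{pirashvili} T.~Pirashvili, On Leibniz homology, {\em Ann. Inst. Fourier} 44 (1994), 401--411.

\bibitem{sun} J.~Sun, Universal central extensions of twisted forms of split simple Lie algebras over rings, {\em J. Algebra} 322 (2009), 1819--1829.

\bibitem{wilson} R.L.~Wilson, Euclidean Lie algebras are universal central extensions, in {\em Lie Algebras and Related Topics}, Lecture Notes in Math. 933, Springer, 1982, 210--213.
\end{thebibliography}

\end{document}
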